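\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{rem}{Remark}
\newtheorem{hyp}{Hypothesis}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Dirichlet and Neumann eigenvalues in nonpositive curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a Euclidean domain the second Neumann eigenvalue of the Laplacian lies below the first Dirichlet eigenvalue. We prove that this inequality of P\'olya holds for all bounded Lipschitz domains in all Cartan--Hadamard manifolds. We then show that in every dimension $d\ge3$ neither the index nor the constant can be improved, by constructing strictly convex domains whose positive Neumann eigenvalues and Dirichlet eigenvalues converge to the same limits. In particular, the inequalities of Payne and Levine--Weinberger for convex domains do not extend to nonpositive curvature in these dimensions. Both proofs study the Neumann energy subject to a single linear constraint.
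\end{abstract}

\maketitle

\section{Introduction}

Consider the equation $-\Delta u=\lambda u$ on a bounded domain $\Omega$ in a Riemannian manifold of dimension $d\ge2$. We write
\[
0=\mu_1<\mu_2\le\mu_3\le\cdots,\qquad 0<\lambda_1<\lambda_2\le\lambda_3\le\cdots
\]
for the Neumann and Dirichlet eigenvalues. The min-max principle gives $\mu_k\le\lambda_k$, and it is a classical problem to decide how far the index on the left can be raised.

Much is known in Euclidean space. P\'olya \cite{Po} proved $\mu_2<\lambda_1$ in the plane, and Payne \cite{Pa} proved $\mu_{k+2}<\lambda_k$ for smooth convex planar domains. Levine and Weinberger \cite{LW} obtained
\begin{equation}\label{LW}
\mu_{k+d}\le\lambda_k
\end{equation}
for convex domains in $\R^d$, and it is conjectured that convexity is not needed; see \cite{BLP} and \cite[Conjecture 3.2.42]{LMP}. For general domains Friedlander \cite{Fr} proved
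\begin{equation}\label{Fr}
\mu_{k+1}\le\lambda_k,
\end{equation}
and Filonov \cite{Fi} showed that this is strict. More recently, Rohleder \cite{Ro} proved $\mu_{k+2}\le\lambda_k$ for simply connected planar domains. The inequality $\mu_3<\lambda_1$ is now known for all Euclidean Lipschitz domains, by work of Tang and Zhang \cite{TZ} for $d=2$ and Filonov \cite{Fi2} for $d\ge3$.

On a manifold the answer depends on the curvature. Mazzeo \cite{Ma} extended \eqref{Fr} to symmetric spaces of noncompact type, whereas a spherical cap larger than a hemisphere has $\mu_2>\lambda_1$. Hua, M\"unch and Zhang \cite{HMZ} extended Rohleder's theorem to surfaces satisfying a curvature condition. This raises the question of which Euclidean inequalities survive if one assumes only that the ambient space is simply connected and nonpositively curved. The proofs of \eqref{LW} and \eqref{Fr} rely on translations and on plane waves or their analogues, and these are not available in variable curvature. To our knowledge, even the case $k=1$ has been open for $d\ge3$. We settle that case here.

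\begin{hyp}\label{hyp:M}
$M$ is a Cartan--Hadamard manifold of dimension $d\ge2$, that is, a smooth, complete, simply connected Riemannian manifold of nonpositive sectional curvature. The set $\Omega\subset M$ is a bounded, connected, open set with Lipschitz boundary.
\end{hyp}

\begin{theorem}\label{thm:Polya}
If Hypothesis \ref{hyp:M} holds, then $\mu_2(\Omega)<\lambda_1(\Omega)$.
\end{theorem}

The proof looks at the boundary flux of the Dirichlet ground state. Nonpositive curvature forces this flux to be spread out. If $\mu_2\ge\lambda_1$, however, the Neumann form is nonnegative on the functions annihilated by the flux, and this forces the flux to be concentrated.

In $\R^d$ there is a good deal of room in Theorem \ref{thm:Polya}. The index $2$ can be replaced by $3$, and the Faber--Krahn and Szeg\H{o}--Weinberger inequalities keep $\mu_2/\lambda_1$ away from $1$. Our second result shows that all of this room can disappear in variable curvature. Let $B$ denote the Euclidean unit ball in $\R^d$. We call a smooth domain \emph{strictly convex} if its boundary has positive definite second fundamental form.

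\begin{theorem}\label{thm:sharp}
Let $d\ge3$. There exist $d$-dimensional Cartan--Hadamard manifolds $M_j$ and smooth, bounded, strictly convex domains $\Omega_j\subset M_j$, diffeomorphic to $B$, such that
\[
\lim_{j\to\infty}\mu_{k+1}(\Omega_j)=\lim_{j\to\infty}\lambda_k(\Omega_j)=\lambda_k(B)
\]
for every $k\ge1$.
\end{theorem}

Thus, in the limit, the Neumann spectrum consists of the Dirichlet spectrum and the single additional eigenvalue $0$. Since $\mu_{k+2}(\Omega_j)\to\lambda_{k+1}(B)$, the two theorems have the following consequence.

\begin{cor}\label{cor}
Fix $d\ge3$ and consider all $M$ and $\Omega$ satisfying Hypothesis \ref{hyp:M}.
\begin{enumerate}
\item The least possible number of Neumann eigenvalues in $[0,\lambda_1]$ is exactly $2$.
\item The supremum of $\mu_2/\lambda_1$ equals $1$, and it is not attained.
\item For each of the infinitely many $k$ with $\lambda_k(B)<\lambda_{k+1}(B)$, including $k=1$, there is a strictly convex domain with $\mu_{k+2}>\lambda_k$. In particular, \eqref{LW} fails for this domain.
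\end{enumerate}
\end{cor}

\begin{rem}
We do not decide whether \eqref{Fr} holds under Hypothesis \ref{hyp:M} for $k\ge2$, since the proof of Theorem \ref{thm:Polya} uses the positivity of the ground state. Theorem \ref{thm:sharp} shows that if it does hold, then its constant is optimal for every $k$ when $d\ge3$.
\end{rem}

Section \ref{sec:example} describes a model problem, and Theorem \ref{thm:Polya} is proved in Section \ref{sec:flux}. In Section \ref{sec:layer} we construct nonpositively curved metrics on $B$ that place a large mass in a thin boundary layer. In Section \ref{sec:rigid} we arrange for this layer to move as a rigid body, which yields Theorem \ref{thm:sharp}.

\section{A three-dimensional example}\label{sec:example}

The mechanism behind both theorems can be seen in a problem that is explicitly solvable. Let $B\subset\R^3$, and consider functions $u\in H^1(B)$ whose trace is an unspecified constant $c$, with the Rayleigh quotient
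\[
\frac{\int_B|\nabla u|^2}{\int_Bu^2+mc^2},\qquad m>0.
\]
This describes a ball enclosed in a perfectly rigid shell of mass $m$. The massless version of this boundary condition appears in \cite{GL,TZ}. Let $0=\nu_1<\nu_2\le\cdots$ be the eigenvalues. The single constraint $c=0$ recovers the Dirichlet problem, so $\nu_k\le\lambda_k(B)\le\nu_{k+1}$.

Eigenfunctions orthogonal to the radial functions vanish on $\p B$, so their eigenvalues are at least $\lambda_2(B)$. The nonconstant radial eigenfunctions are $r^{-1}\sin\kappa r$, where
\[
4\pi(\kappa\cos\kappa-\sin\kappa)=m\kappa^2\sin\kappa .
\]
There is no root in $(0,\pi]$, because the left-hand side is negative there. The first positive root is $\kappa=\pi+4/m+O(m^{-2})$. Hence $\nu_2>\pi^2=\lambda_1(B)$, with equality in the limit $m\to\infty$.

A rigid shell therefore reverses P\'olya's inequality. Theorem \ref{thm:Polya} says that a Neumann problem in nonpositive curvature can never do this. Theorem \ref{thm:sharp} says that it can nevertheless reproduce the limiting case $m=\infty$.

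\section{The flux constraint}\label{sec:flux}

In this section we prove Theorem \ref{thm:Polya}. We assume Hypothesis \ref{hyp:M}, and rescale the metric so that $\lambda_1=1$. All functions are real valued, and $\bar u$ denotes the mean of $u$ over $\Omega$.

\subsection{Preliminaries from comparison geometry}

For $p\in M$ let $r=\dist(p,\cdot)$, and let $x_1,\dots,x_d$ be normal coordinates at $p$. These are globally defined, and $r^2=\sum x_j^2$ is smooth. The Rauch and Hessian comparison theorems give
\begin{equation}\label{comparison}
|\nabla x_j|\le1,\qquad |\nabla r^2|^2=4r^2,\qquad \Delta r^2\ge2d .
\end{equation}
Moreover, $p$ can be chosen so that
\begin{equation}\label{center}
\int_\Omega x_j=0,\qquad j=1,\dots,d.
\end{equation}
Indeed, the function $p\mapsto\int_\Omega\dist(p,\cdot)^2$ is proper, and \eqref{center} says that its gradient vanishes at a minimum. See \cite{Ka} for these facts. The use of a center of mass to produce Neumann trial functions goes back to Szeg\H{o} and Weinberger; see \cite{We}.

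\subsection{The spread of the flux}

Let $\phi>0$ be a first Dirichlet eigenfunction. For $u,v\in H^1(\Omega)$ we define
\[
D(u,v)=\int_\Omega\big(\langle\nabla u,\nabla v\rangle-uv\big),\qquad \sigma(u)=-\frac{D(\phi,u)}{\int_\Omega\phi}.
\]
On a smooth domain, $\sigma(u)$ is the average of $u$ over $\p\Omega$ with weight $|\p\phi/\p\nu|$. We only need the following properties.

\begin{lemma}\label{lem:sigma}
We have $\sigma(1)=1$, and $\sigma(u)\ge0$ for every nonnegative $u\in C^1(M)$. If $u\in C^2(M)$, then
\begin{equation}\label{green}
\sigma(u)=\frac{\int_\Omega\phi\,(\Delta u+u)}{\int_\Omega\phi}.
\end{equation}
\end{lemma}

\begin{proof}
Since $\phi\in H^1_0(\Omega)$, integration by parts gives \eqref{green}, and hence $\sigma(1)=1$. Suppose $u\ge0$ and let $\chi_\eps=\min(\phi/\eps,1)$. Then $\chi_\eps u\in H^1_0(\Omega)$, so
\[
0=D(\phi,\chi_\eps u)=\int_\Omega\chi_\eps\big(\langle\nabla\phi,\nabla u\rangle-\phi u\big)+\frac1\eps\int_{\{\phi<\eps\}}u|\nabla\phi|^2 .
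\]
The last term is nonnegative. Letting $\eps\to0$, we obtain $D(\phi,u)\le0$.
\end{proof}

The next lemma says that the flux cannot be concentrated near any point.

\begin{lemma}\label{lem:spread}
For every $p\in M$ we have $\sigma(r^2)>\frac{27}{10}d$.
\end{lemma}

\begin{proof}
Let $\tau=1-r^2/(9d)$. By \eqref{comparison},
\[
|\nabla\tau|^2=\frac{4(1-\tau)}{9d},\qquad \Delta\tau\le-\frac29 .
\]
The function $u=\max(\tau,0)^3$ is of class $C^2$. Where $0\le\tau\le1$ we use $d\ge2$ to find
\[
\Delta u+u\le\frac43\tau(1-\tau)-\frac23\tau^2+\tau^3=\Big(\tau-\frac23\Big)^3+\frac8{27}\le\frac13,
\]
and elsewhere $\Delta u+u=0$. Thus $\sigma(u)\le1/3$ by \eqref{green}.

Put $\alpha=3^{-1/3}$. By convexity, $u\ge\frac13+3\alpha^2(\tau-\alpha)$ on $M$. Applying the positive functional $\sigma$, we get $\sigma(\tau)\le\alpha<7/10$. Therefore $\sigma(r^2)=9d(1-\sigma(\tau))>27d/10$.
\end{proof}

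\subsection{A constrained Poincar\'e inequality}

We now examine what would happen if Theorem \ref{thm:Polya} were false.

\begin{lemma}\label{lem:constrained}
If $\mu_2\ge1$, then $D$ is nonnegative on $\ker\sigma$. Equivalently,
\begin{equation}\label{poincare}
\int_\Omega\big(u-\sigma(u)\big)^2\le\int_\Omega|\nabla u|^2
\end{equation}
for all $u\in H^1(\Omega)$.
\end{lemma}

\begin{proof}
Neither side of \eqref{poincare} changes when a constant is added to $u$, so we may assume $\bar u=0$. Since $D(\phi,\phi)=0$ and $D(1,u)=0$, we have
\[
D(\phi-\bar\phi,\phi-\bar\phi)=|\Omega|\,\bar\phi^{\,2},\qquad D(\phi-\bar\phi,u)=-|\Omega|\,\bar\phi\,\sigma(u).
\]
The assumption $\mu_2\ge1$ means that $D$ is nonnegative on functions of mean zero. The Cauchy--Schwarz inequality for $D$ on that space gives $|\Omega|\sigma(u)^2\le D(u,u)$, which is \eqref{poincare}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Polya}]
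Suppose $\mu_2\ge1$, and choose $p$ as in \eqref{center}. Then $\int_\Omega x_j^2\le\int_\Omega|\nabla x_j|^2\le|\Omega|$ for each $j$, so $\overline{r^2}\le d$. Applying \eqref{poincare} to $u=r^2$, we find
\[
\big(\sigma(r^2)-\overline{r^2}\big)^2\le\frac1{|\Omega|}\int_\Omega\big(r^2-\sigma(r^2)\big)^2\le4\,\overline{r^2}\le4d .
\]
Hence $\sigma(r^2)\le d+2\sqrt d\le(1+\sqrt2)d$. This contradicts Lemma \ref{lem:spread}.
\end{proof}

\section{Boundary layers of nonpositive curvature}\label{sec:layer}

For the rest of the paper $d\ge3$, $S=\p B$, and $x_1,\dots,x_d$ are the Euclidean coordinates, with standard basis $e_1,\dots,e_d$. Gradients, norms and integrals are Euclidean unless stated otherwise. We will stretch the metric in the $x_1$ direction near one part of $S$, and in the $x_2$ direction near another. Each layer then carries mass, and resists variation of $u$ in the directions that were not stretched.

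\subsection{Construction of the metrics}

We start with a variant of the warped product construction of Bishop and O'Neill \cite{BO}.

\begin{lemma}\label{lem:curv}
Let $f(y,w)$ be smooth and positive on an open subset of $\R\times\R^{d-1}$. If the Hessian of $f$ in the $w$ variables is nonnegative, then $f^2dy^2+|dw|^2$ has nonpositive sectional curvature.
\end{lemma}

\begin{proof}
Use the orthonormal coframe $\theta^0=f\,dy$, $\theta^i=dw_i$. The only nonzero connection forms are $\omega^0_i=-\omega^i_0=f_{w_i}\,dy$. The curvature forms are therefore
\[
d\omega^0_i=-f^{-1}\sum_jf_{w_iw_j}\,\theta^0\wedge\theta^j,\qquad \omega^i_0\wedge\omega^0_j=0 .
\]
The plane spanned by orthonormal vectors $X,X'$ thus has curvature $-f^{-1}\sum f_{w_iw_j}\xi_i\xi_j\le0$, where $\xi_i=(\theta^0\wedge\theta^i)(X,X')$.
\end{proof}

Fix a smooth convex function $\Psi$ on $\R$ that vanishes on $(-\infty,0]$ and is positive on $(0,\infty)$. Its primitive $P(a)=\int_{-\infty}^a\Psi$ restricts to a diffeomorphism of $(0,\infty)$. The layers are specified by two functions on the sphere.

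\begin{hyp}\label{hyp:a}
The functions $a_1,a_2\in C^\infty(S)$ satisfy $a_i(\pm e_i)<0$, and the sets $\{a_1\ge0\}$ and $\{a_2\ge0\}$ are disjoint.
\end{hyp}

We call $\rho_i=P(a_i)$ the associated densities. Choose $c>0$ so that the compact sets $\Gamma_i=\{a_i\ge-c\}\subset S$ are disjoint and $\pm e_i\notin\Gamma_i$. Extend each $a_i$ to a function in $C_c^\infty(\R^d)$ that is homogeneous of degree zero near $S$, and fix $A>\max_i\sup|a_i|$. For small $\delta>0$ we set
\[
t=\frac{|x|^2-1}2,\qquad \psi_i=\frac1\delta\,\Psi\Big(\frac t\delta+a_i\Big),\qquad f_i=1+\psi_i,
\]
and define
\[
g_\delta=f_1^2\,dx_1^2+f_2^2\,dx_2^2+dx_3^2+\dots+dx_d^2
\]
on the ball $\{t<c\delta\}$, which contains $\overline B$. Within this ball,
\begin{equation}\label{support}
\operatorname{supp}\psi_i\subset\big\{x: t>-A\delta,\ x/|x|\in\Gamma_i\big\}.
\end{equation}
In particular the two supports are disjoint, and $g_\delta$ is Euclidean on $B_\delta=\{t<-A\delta\}$.

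\begin{prop}\label{prop:CH}
Assume Hypothesis \ref{hyp:a}. For all sufficiently small $\delta$, $(B,g_\delta)$ is isometric to a smooth, bounded, strictly convex domain in a Cartan--Hadamard manifold.
\end{prop}

\begin{proof}
For small $\delta$ the function $t/\delta+a_i$ is convex on $\R^d$. Since $\Psi$ is convex and nondecreasing, $f_i$ is convex too. Near each point at least one of $f_1,f_2$ is identically $1$, so $g_\delta$ has nonpositive curvature by Lemma \ref{lem:curv}.

We next show that the $g_\delta$-Hessian of $t$ is positive definite on $TS$. This is clear away from $\Gamma_1\cup\Gamma_2$. At a point of $\Gamma_i$, write $y=x_i$, let $w$ denote the remaining coordinates, and drop the index $i$. There is $c_1>0$, independent of $\delta$, with $|w|\ge c_1$ on $\Gamma_i$. For a vector $X=(\dot y,\dot w)$, the Christoffel symbols of $f^2dy^2+|dw|^2$ give
\begin{equation}\label{hess}
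\Hess t(X,X)=|X|^2+\Big(f\,w\cdot\nabla_wf+\frac{yf_y}f\Big)\dot y^2-\frac{2y}f\,\dot y\,df(X).
\end{equation}
On $S$ we have $f=1+\Psi(a)/\delta$ and $\nabla f=F\,(x+\delta\nabla a)$, where $F=\delta^{-2}\Psi'(a)\ge0$. The coefficient of $\dot y^2$ in \eqref{hess} is therefore at least $c_1^2Ff/2$ for small $\delta$. If $X$ is tangent to $S$, then $|df(X)|\le C\delta F|X|$, and so
\[
\Hess t(X,X)\ge\frac12|X|^2+Ff\Big(\frac{c_1^2}2-2C^2\,\frac{\delta^2F}{f^3}\Big)\dot y^2 .
\]
The continuous functions
\[
\frac{\delta^2F}{f^3}=\frac{\Psi'(a)}{(1+\Psi(a)/\delta)^3}
\]
decrease pointwise to zero on $S$ as $\delta\downarrow0$, because $\Psi'$ vanishes wherever $\Psi$ does. By Dini's theorem the convergence is uniform. Hence $S$ is strictly convex for small $\delta$.

It remains to complete the metric. Fix such a $\delta$. For large $b$, the function $h=e^{bt}-1$ has positive definite $g_\delta$-Hessian at every point of $S$, and hence on a collar $\{0\le h\le\eta\}\subset\{t<c\delta\}$. Let $\chi$ be a smooth, convex, nondecreasing function on $(-\infty,\eta)$ that vanishes on $(-\infty,0]$ and satisfies $\int_0^\eta e^{\chi}=\infty$. Then $v=\chi(h)$ is $g_\delta$-convex on the open ball $M=\{h<\eta\}$. The metric $\tilde g=e^{2v}g_\delta$ is complete on $M$, because $|dh|_{g_\delta}$ is bounded there, and it agrees with $g_\delta$ on $\overline B$. For $g_\delta$-orthonormal vectors $X,X'$, the sectional curvatures are related by
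\[
e^{2v}\sec_{\tilde g}(X,X')=\sec_{g_\delta}(X,X')-\Hess v(X,X)-\Hess v(X',X')+(Xv)^2+(X'v)^2-|dv|^2_{g_\delta},
\]
and the right-hand side is nonpositive. Thus $(M,\tilde g)$ is a Cartan--Hadamard manifold.
\end{proof}

\subsection{The limiting eigenvalue problem}

The energy and the squared $L^2$ norm on $(B,g_\delta)$ are
\begin{align*}
\cE_\delta(u)&=\int_B\Big(\frac{f_2}{f_1}(\p_1u)^2+\frac{f_1}{f_2}(\p_2u)^2+f_1f_2\sum_{j\ge3}(\p_ju)^2\Big),\\
\cM_\delta(u)&=\int_B(1+\psi_1+\psi_2)\,u^2 .
\end{align*}
Concentrating mass at the boundary is a known way of producing Steklov-type problems from Neumann problems; see \cite{LP}. Here part of the energy concentrates as well. To describe it we use the rotation fields
\[
Y_j=x_3\p_j-x_j\p_3,\qquad j\ne3,
\]
and put $J=\{1,\dots,d\}\setminus\{2,3\}$. For $u\in H^1(B)$ we define
\begin{align*}
\cE(u)&=\int_B|\nabla u|^2+\int_S\rho_1(Y_2u)^2+\sum_{j\in J}\int_S\rho_2(Y_ju)^2,\\
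\cM(u)&=\int_Bu^2+\int_S(\rho_1+\rho_2)\,u^2 .
\end{align*}
The derivatives on $S$ are weak derivatives of the trace on the open sets $\{\rho_i>0\}$. We set $\cE(u)=\infty$ if they do not exist in the corresponding weighted $L^2$ spaces. Let $\nu_k$ be the infimum, over all $k$-dimensional subspaces of $H^1(B)$, of the supremum of $\cE/\cM$ on the subspace. This is finite, since smooth functions have finite energy.

\begin{lemma}\label{lem:compact}
Let $\delta\to0$ along a sequence, and suppose $\cE_\delta(u_\delta)+\cM_\delta(u_\delta)$ is bounded. Then a subsequence converges in $L^2_{\rm loc}(B)$ to some $u\in H^1(B)$, and along it
\[
\cM_\delta(u_\delta)\to\cM(u),\qquad \cE(u)\le\liminf\cE_\delta(u_\delta).
\]
If each $u_\delta$ belongs to $H^1_0(B)$, then so does $u$.
\end{lemma}

\begin{proof}
After dilating $B_\delta$ onto $B$, the restrictions $u_\delta|_{B_\delta}$ are bounded in $H^1(B)$. A subsequence therefore converges to some $u$ weakly in $H^1(B)$, and strongly in $L^2(B)$ and $L^2(S)$.

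To treat the shell $L_\delta=B\setminus B_\delta$, choose a smooth vector field $Z$ near $S$ such that $Zt=1$, and $Zx_i=0$ near $\Gamma_i$. Such a field exists by a partition of unity, because $\pm e_i\notin\Gamma_i$. By \eqref{support} and the formula for $\cE_\delta$, we have $\int_{L_\delta}(Zu_\delta)^2\le C\cE_\delta(u_\delta)$.

The flow of $Z$ gives diffeomorphisms $\Phi_s\colon S\to\{t=s\}$, and in these coordinates $dx=(1+O(s))\,ds\,dS$. Integration along the flow shows that
\[
\|u_\delta\circ\Phi_s-u_\delta\circ\Phi_{-A\delta}\|_{L^2(S)}^2\le C\delta,\qquad -A\delta\le s\le0 .
\]
Since $\Phi_{-A\delta}$ tends to the identity in $C^1$, we also have $u_\delta\circ\Phi_{-A\delta}\to u$ in $L^2(S)$. Hence
\begin{equation}\label{traces}
\sup_{-A\delta\le s\le0}\|u_\delta\circ\Phi_s-u\|_{L^2(S)}\to0 .
\end{equation}
Taking $s=0$ proves the assertion about $H^1_0(B)$. It also follows from \eqref{traces} that
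\begin{equation}\label{layerlimit}
\frac1\delta\int_{L_\delta}G(t/\delta,x)\,u_\delta^{\,q}\,dx\longrightarrow\int_S\Big(\int_{-A}^0G(s,x)\,ds\Big)u^q\,dS
\end{equation}
for every continuous function $G$ and $q=0,1,2$. We have $\int_{-A}^0\Psi(s+a_i)\,ds=\rho_i$ and $\int_{L_\delta}u_\delta^2=O(\delta)$, so $\cM_\delta(u_\delta)\to\cM(u)$.

We turn to the energy. Lagrange's identity and $|x|\le1$ give
\[
(Y_2u_\delta)^2\le\sum_{j\ne1}(\p_ju_\delta)^2,\qquad \sum_{j\in J}(Y_ju_\delta)^2\le\sum_{j\ne2}(\p_ju_\delta)^2 .
\]
The ball $B_\delta$ and the supports of $\psi_1,\psi_2$ are pairwise disjoint, and so
\begin{equation}\label{energysplit}
\cE_\delta(u_\delta)\ge\int_{B_\delta}|\nabla u_\delta|^2+\int_B\psi_1(Y_2u_\delta)^2+\sum_{j\in J}\int_B\psi_2(Y_ju_\delta)^2 .
\end{equation}
The lower limit of the first term is at least $\int_B|\nabla u|^2$. Consider any of the other terms, say $\int_B\psi_i(Yu_\delta)^2$. The field $Y$ is divergence free and satisfies $Yt=0$. For $\zeta\in C^\infty(\R^d)$, integration by parts and \eqref{layerlimit} yield
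\[
\int_B\psi_i\,\zeta\,Yu_\delta=-\int_Bu_\delta\,Y(\psi_i\zeta)\longrightarrow-\int_Su\,Y(\rho_i\zeta).
\]
Here we used $Y\psi_i=\delta^{-1}\Psi'(t/\delta+a_i)Ya_i$ and $Y\rho_i=\Psi(a_i)Ya_i$. By the Cauchy--Schwarz inequality,
\[
\Big(\int_Su\,Y(\rho_i\zeta)\Big)^2\le\int_S\rho_i\zeta^2\cdot\liminf\int_B\psi_i(Yu_\delta)^2 .
\]
Thus $Yu$ exists weakly on $\{\rho_i>0\}$, and $\int_S\rho_i(Yu)^2\le\liminf\int_B\psi_i(Yu_\delta)^2$. Adding these bounds in \eqref{energysplit} finishes the proof.
\end{proof}

\begin{prop}\label{prop:limit}
Assume Hypothesis \ref{hyp:a}, and suppose $m=\int_S(\rho_1+\rho_2)$ is positive. Then $\lambda_k(B,g_\delta)\to\lambda_k(B)$ as $\delta\to0$, and
\[
\nu_{k+1}\le\liminf_{\delta\to0}\mu_{k+1}(B,g_\delta)\le\limsup_{\delta\to0}\mu_{k+1}(B,g_\delta)\le\Big(1+\frac{|B|}m\Big)\lambda_k(B).
\]
\end{prop}

\begin{proof}
Domain monotonicity gives $\lambda_k(B,g_\delta)\le\lambda_k(B_\delta)$, and the right-hand side tends to $\lambda_k(B)$. Let $u$ lie in the span of the first $k$ Dirichlet eigenfunctions of $B_\delta$, extended by zero. For every constant $\beta$,
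\[
\cM_\delta(u+\beta)\ge\int_Bu^2-\frac{(\int_Bu)^2}{\cM_\delta(1)}\ge\Big(1-\frac{|B|}{\cM_\delta(1)}\Big)\int_Bu^2 .
\]
The functions $u+\beta$ form a space of dimension $k+1$, and $\cM_\delta(1)\to|B|+m$. This proves the upper bound for $\mu_{k+1}$.

Now take a sequence along which $\mu_{k+1}(B,g_\delta)$ tends to its lower limit $\mu$, and apply Lemma \ref{lem:compact} to the first $k+1$ orthonormal Neumann eigenfunctions. Applying it also to their linear combinations, we see that the limits are $\cM$-orthonormal and that $\cE\le\mu\cM$ on their span. Hence $\nu_{k+1}\le\mu$. For Dirichlet eigenfunctions the limits lie in $H^1_0(B)$, so the same argument gives $\liminf\lambda_k(B,g_\delta)\ge\lambda_k(B)$.
\end{proof}

\section{A rigid boundary layer}\label{sec:rigid}

It remains to choose the densities so that $\nu_{k+1}$ is close to $\lambda_k(B)$. The difficulty is that each layer is stiff in only some of the tangential directions, and the two layers cannot overlap.

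The first layer will cover most of $S$ by circular arcs, with a density that grows exponentially towards one end of each arc. The second is a narrow band that runs past these ends and links them together. The interior of the ball couples the two layers. Spreading the mass of the band over many length scales makes this coupling as strong as we wish.

\subsection{The choice of densities}

Write $z=(x_j)_{j\in J}\in\R^{d-2}$ and $R=\sqrt{1-|z|^2}$. We parametrize $S$, up to a null set, by
\[
x_2=R\sin\vartheta,\qquad x_3=R\cos\vartheta,\qquad |z|<1,\quad 0<\vartheta<2\pi .
\]
In these coordinates $dS=dz\,d\vartheta$ and $Y_2=\p_\vartheta$. For $0<\eps<1/4$, let $Q$ be the ball $\{z:R>2\eps\}$, and let
\[
S_\eps=\{z\in Q,\ \eps<\vartheta<2\pi-\eps\}.
\]
As $\eps\downarrow0$, these sets increase to a subset of full measure in $S$.

\begin{prop}\label{prop:rigid}
For every $0<\eps<1/4$ there exist $a_1,a_2$ satisfying Hypothesis \ref{hyp:a}, and a linear functional $\ell$ on $H^1(B)$, such that $\rho_1\ge1/\eps$ on $S_\eps$ and
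\begin{equation}\label{rigid}
\int_S(\rho_1+\rho_2)\,u^2\le\eps\Big(\cE(u)+\int_Bu^2\Big)
\end{equation}
whenever $\ell(u)=0$.
\end{prop}

That is, one linear constraint is enough to hold the entire boundary almost at rest.

\begin{proof}
Let $N=26\eps^{-3}$. Choose $0<r_0<r_1<\eps^2$, with $r_1$ so small and $T=\log(r_1/r_0)$ so large that
\begin{equation}\label{choice}
2e^{(2\pi+1)N}\Big(\frac{r_1}\eps+\frac\pi T\Big)\le\frac1N .
\end{equation}
For $z\in Q$ and $r_0\le r\le r_1$, let $p_\pm(z,r)$ be the point of $S$ with the given $z$ for which $x_2=\pm r$ and $x_3>0$. At these points $x_3\ge\eps$. Their angles are $\vartheta(z,r)$ and $2\pi-\vartheta(z,r)$, where
\[
0<\vartheta(z,r)=\arcsin\frac rR\le\frac{\pi r_1}{4\eps}<\eps .
\]
It follows that the sets
\[
U_1=\{z\in Q,\ \vartheta(z,r_0)<\vartheta<2\pi-\eps\},\qquad U_2=\{p_-(z,r):z\in Q,\ r_0<r<r_1\}
\]
have disjoint closures, that $\pm e_i\notin\overline{U_i}$, and that $S_\eps\subset U_1$.

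Let $\gamma(z)=e^{N(2\pi+1-|z|^2)}$. We prescribe
\begin{equation}\label{densities}
\rho_1=e^{N(2\pi-\vartheta)}\ \text{ on }U_1,\qquad \rho_2=\frac{x_3\,\gamma(z)}{T|x_2|}\ \text{ on }U_2 .
\end{equation}
Then $\rho_1\ge e^{N\eps}\ge1/\eps$ on $U_1$. On $U_2$ we have $dS=dz\,dr/x_3$, so
\[
\rho_2\,dS=\gamma(z)\,dz\,d\omega(r),\qquad d\omega=\frac{dr}{Tr},
\]
and $\omega$ is a probability measure on $(r_0,r_1)$.

The formulas \eqref{densities} define smooth positive functions $\hat\rho_i$ near $\overline{U_i}$. Choose cutoff functions $0\le\chi_i\le1$, equal to $1$ on $\overline{U_i}$ and supported in small disjoint neighborhoods of these sets, and put
\[
a_i=\chi_i\,P^{-1}(\hat\rho_i)-(1-\chi_i).
\]
Then Hypothesis \ref{hyp:a} and \eqref{densities} hold, and $\rho_i\le\hat\rho_i$ on $\operatorname{supp}\chi_i$. The measure of $\operatorname{supp}\chi_i\setminus U_i$ can be made arbitrarily small, and the trace map is bounded from $H^1(B)$ to $L^q(S)$ for some $q>2$. By H\"older's inequality we may therefore choose the cutoffs so that
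\begin{equation}\label{tails}
\int_{S\setminus(U_1\cup U_2)}(\rho_1+\rho_2)\,u^2\le\frac\eps2\,\|u\|_{H^1(B)}^2
\end{equation}
for all $u\in H^1(B)$. Finally, we define $\ell(u)=\int_{U_2}\rho_2u$.

Now suppose $\ell(u)=0$ and $E=\cE(u)<\infty$, and write $u_\pm=u\circ p_\pm$. For almost every $z\in Q$, the trace of $u$ is an $H^1$ function of $\vartheta$ on the corresponding arc of $U_1$. Let $u_0(z)$ be its value at the endpoint $\vartheta(z,r_0)$. We estimate the mass of each layer in terms of $u_0$, and then estimate $u_0$ using the constraint.

\smallskip
\emph{The arcs.} On each arc, $\p_\vartheta\rho_1=-N\rho_1$ and $\rho_1\le e^{2\pi N}\le\gamma$. Integration by parts gives
\[
N\int\rho_1u^2\,d\vartheta\le\gamma u_0^2+2\int\rho_1u\,\p_\vartheta u\,d\vartheta\le\gamma u_0^2+\frac N2\int\rho_1u^2\,d\vartheta+\frac2N\int\rho_1(\p_\vartheta u)^2\,d\vartheta .
\]
Integrating over $Q$, we obtain
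\begin{equation}\label{arcs}
\int_{U_1}\rho_1u^2\le\frac2N\int_Q\gamma u_0^2+\frac4{N^2}E .
\end{equation}
The angle between $p_+(z,r)$ and $p_+(z,r_0)$ is at most $r_1/\eps$, and $\rho_1\ge1$ on $U_1$. Hence we also have
\begin{equation}\label{short}
\int_Q\int(u_+-u_0)^2\,d\omega\,dz\le\frac{r_1}\eps E .
\end{equation}

\smallskip
\emph{The coupling.} We claim that
\begin{equation}\label{coupling}
\int_Q\int(u_+-u_-)^2\,d\omega\,dz\le\frac\pi T\int_B|\nabla u|^2 .
\end{equation}
By density it suffices to prove this for smooth $u$. The slice of $B$ at fixed $z$ is a disk of radius $R$. Let $\vartheta=\vartheta(z,r)$, and consider the circle of radius $s=2R\sin(\vartheta/2)$ about the point $(x_2,x_3)=(0,R)$. It meets the disk in an arc $C_s$ of opening less than $\pi$, which joins $p_+(z,r)$ to $p_-(z,r)$. Therefore
\[
(u_+-u_-)^2\le\pi s\int_{C_s}|\nabla u|^2 .
\]
Since $r=R\sin\vartheta$, we have
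\[
\frac{dr}r=\cot\vartheta\,d\vartheta\le\frac12\cot\frac\vartheta2\,d\vartheta=\frac{ds}s .
\]
Integrating in $s$ and then in $z$ proves \eqref{coupling}. Combining \eqref{choice}, \eqref{short} and \eqref{coupling} with the bound $\gamma\le e^{(2\pi+1)N}$, we find
\begin{equation}\label{tie}
\int_Q\int\gamma\,(u_--u_0)^2\,d\omega\,dz\le\frac EN .
\end{equation}

\smallskip
\emph{The band.} Let $v(z)=\int u_-\,d\omega$. For $j\in J$, the derivative of $u_-$ with respect to the coordinate $x_j$ of $z$ is $x_3^{-1}Y_ju$. Thus $v\in H^1(Q)$, and
\[
\int_Q\gamma|\nabla v|^2\le\frac1{\eps^2}\sum_{j\in J}\int_{U_2}\rho_2(Y_ju)^2\le\frac E{\eps^2}.
\]
The constraint $\ell(u)=0$ says that $\int_Q\gamma v=0$. By the Brascamp--Lieb inequality \cite{BL}, the weight $e^{-N|z|^2}$ on a convex set satisfies the Poincar\'e inequality with constant $1/(2N)$. Therefore
\[
\int_Q\gamma v^2\le\frac1{2N}\int_Q\gamma|\nabla v|^2\le\frac E{2N\eps^2}.
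\]
By \eqref{tie} and Jensen's inequality, $\int_Q\gamma(v-u_0)^2\le E/N$. Consequently
\[
\int_Q\gamma u_0^2\le\frac{3E}{N\eps^2}.
\]

\smallskip
Inserting this bound into \eqref{arcs} and \eqref{tie}, we obtain
\[
\int_{U_1}\rho_1u^2\le\frac{5E}{N\eps^2},\qquad \int_{U_2}\rho_2u^2\le\frac{2E}N+2\int_Q\gamma u_0^2\le\frac{8E}{N\eps^2}.
\]
The sum is at most $\eps E/2$ by the choice of $N$. Together with \eqref{tails}, this proves \eqref{rigid}.
\end{proof}

\subsection{Convergence of the spectrum}

Let $\nu_k^\eps$ denote the min-max values of $\cE/\cM$ for the densities in Proposition \ref{prop:rigid}. Since imposing one constraint lowers the dimension of a trial space by at most one, we obtain the following bound.

\begin{lemma}\label{lem:lower}
For every $k\ge1$ we have $\liminf_{\eps\to0}\nu^\eps_{k+1}\ge\lambda_k(B)$.
\end{lemma}

\begin{proof}
Suppose $\nu_{k+1}^\eps<\Lambda$ along a sequence $\eps\to0$. Then $\cE\le\Lambda\cM$ on some space of dimension $k+1$, and hence on a $k$-dimensional space $W_\eps\subset\ker\ell$. Once $\Lambda\eps<1$, the estimate \eqref{rigid} gives
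\[
\int_B|\nabla u|^2\le\cE(u)\le\frac{\Lambda(1+\eps)}{1-\Lambda\eps}\int_Bu^2,\qquad u\in W_\eps .
\]
A second application of \eqref{rigid} shows that $\int_{S_\eps}u^2\le C\eps^2\int_Bu^2$ on $W_\eps$ for small $\eps$, with $C$ depending only on $\Lambda$.

Choose an $L^2(B)$-orthonormal basis of each $W_\eps$. Along a subsequence, the basis vectors converge weakly in $H^1(B)$, and strongly in $L^2(B)$ and $L^2(S)$. The limits are orthonormal. Their traces vanish on every $S_\eps$, and hence almost everywhere on $S$. They therefore span a $k$-dimensional subspace of $H^1_0(B)$ on which $\int_B|\nabla u|^2\le\Lambda\int_Bu^2$. Thus $\lambda_k(B)\le\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Take $\eps_j\to0$, and for each $j$ use the densities given by Proposition \ref{prop:rigid}. Their total masses satisfy $m_j\ge|S_{\eps_j}|/\eps_j\to\infty$. By Propositions \ref{prop:CH} and \ref{prop:limit}, we can choose $\delta_j$ so small that $\Omega_j=(B,g_{\delta_j})$ is a strictly convex domain in a Cartan--Hadamard manifold, and
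\[
|\lambda_k(\Omega_j)-\lambda_k(B)|\le\frac1j,\qquad \nu_{k+1}^{\eps_j}-\frac1j\le\mu_{k+1}(\Omega_j)\le\Big(1+\frac{|B|}{m_j}\Big)\lambda_k(B)+\frac1j
\]
for all $k\le j$. The theorem now follows from Lemma \ref{lem:lower}.
\end{proof}

\end{document}
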